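\documentclass[12pt,a4paper]{amsart}

\usepackage{amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\sk{\mathcal K}
\def\zk{\mathcal{Z_K}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\PP{\mathbb P}
\def\ve{\varepsilon}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}{Construction}

\title[Failure of stable cohomological rigidity]{Stable cohomological rigidity of toric manifolds fails at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{toric manifold}, by which we mean a smooth projective toric variety, is the quotient of a moment-angle complex $\zk$ by a freely acting torus. Its cohomology ring is generated in degree two and can be read off from the fan (see~\cite{BP}). A missing face of $\sk$ contributes a monomial relation to this ring, and a higher Whitehead product to the homotopy groups of $\zk$. These products were studied by Panov and Ray~\cite{PR}, Grbi\'c and Theriault~\cite{GT}, and Iriye and Kishimoto~\cite{IK}. Abramyan~\cite{Ab} showed that their iterations may fail to describe $\zk$ even when $\zk$ is a wedge of spheres.

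Here we ask how much of the homotopy type is described by the relations. The \emph{cohomological rigidity problem} of Masuda and Suh~\cite{MS}, surveyed in~\cite{CMS}, asks whether toric manifolds with isomorphic integral cohomology rings are homeomorphic or diffeomorphic. This is true for Bott manifolds~\cite{CHJ}. Fu, Gong, Ivanov and Li~\cite{FGIL} recently showed that it is false in every complex dimension at least~$4$. They exhibit manifolds that are not homotopy equivalent, but have isomorphic cohomology rings and homotopy equivalent $5$-fold suspensions. This leaves room for rigidity in a stable or local sense. Hasui and Kishimoto~\cite{HK} proved that quasitoric (in particular, toric) manifolds of real dimension at most $2p^2-4$ with isomorphic cohomology rings have the same $p$-local stable homotopy type. They asked in \cite[Problem~1.1]{HK} whether this holds in all dimensions.

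We show that the answer is negative for every prime. More precisely, \emph{for any finite set of primes $\cP$ there are toric manifolds with isomorphic integral cohomology rings that are not stably homotopy equivalent at any $p\in\cP$} (see Theorem~\ref{main}). The isomorphism preserves Chern classes, and there are arbitrarily large families of such manifolds with one cohomology ring (see Theorem~\ref{many}). So rigidity is not restored by suspending, by inverting finitely many primes, or by doing both. By the theorem of Hasui and Kishimoto, the set $\cP$ cannot be infinite. Our proof uses a compactness argument and gives no upper bound for the dimension of the examples.

We start from an integral cycle on which a Steenrod operation is nontrivial; for odd $p$ this is the kind of cycle that Thom~\cite{Th} showed not to be represented by a manifold. We turn it into a simplicial complex $\sk$ and two sums of equivariant line bundles over $\zk$ (see~\S\ref{comb}). The cycle condition says that the two sums have the same equivariant Chern classes. The Steenrod operation forces their Chern classes over a certain orbit space to differ (see~\S\ref{orbit}). The Segal conjecture makes this difference visible in the stable cohomotopy of finite approximations to a Borel construction, and these approximations are toric manifolds (see~\S\ref{hurewicz}). As a by-product we find a monomial relation whose realization is obstructed by a higher Whitehead product (see~\S\ref{relation}).

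The idea of projectivizing different bundles with equal Chern classes was used by Kuroki and Suh~\cite{KS} for towers of projective bundles that need not be toric. The question of when a bundle over the Borel construction of $\zk$ is determined by its Chern classes was studied by Notbohm~\cite{No}.

\section{Preliminaries}

Let $\sk$ be a simplicial complex on $[m]=\{1,\dots,m\}$ and let $T=(S^1)^m$. We write $X_{hT}$ for the Borel construction of a $T$-space $X$. The set
\[
U(\sk)=\bigl\{u\in\C^m \bigm| \{v\in[m]\mid u_v=0\}\in\sk\bigr\}
\]
is a smooth toric variety. Its fan consists of the cones spanned by the sets of basis vectors $\{e_v\mid v\in J\}$ with $J\in\sk$. The moment-angle complex $\zk$ is an equivariant deformation retract of $U(\sk)$, and $(\zk)_{hT}$ is homotopy equivalent to the polyhedral product $(\C P^\infty)^\sk$ \cite[Ch.~4]{BP}.

We use the following standard facts about a toric manifold $N$ with compact torus $T$ (see~\cite{BP,CLS}). The restriction $H^*_T(N)\to H_T^*(N^T)$ is injective. The space $(S^{2k+1})^m\times_TN$ is a toric manifold. Every complex line bundle over $N$ has an algebraic structure, and the projectivization of a sum of line bundles over $N$ is a toric manifold.

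Let $E$ be a complex vector bundle of rank $r$ over $B$. Denote by $\PP(E)$ the bundle of lines in $E$, by $\lambda$ the tautological line bundle, and put $\zeta=c_1(\lambda^*)$. Then
\begin{equation}\label{proj}
H^*(\PP(E))=H^*(B)[\zeta]/(c_E(\zeta)),\qquad c_E(\zeta)=\sum_{i=0}^r c_i(E)\zeta^{r-i}=c_r(\lambda^*\otimes E).
\end{equation}
For a holomorphic bundle over a complex manifold, the tangent bundle of $\PP(E)$ is stably isomorphic to $TB\oplus(\lambda^*\otimes E)$. This gives the following lemma.

\begin{lemma}\label{extend}
Let $E$ and $E'$ be sums of $r$ line bundles over toric manifolds $B$ and $B'$. Suppose that a graded ring isomorphism $H^*(B)\to H^*(B')$ preserves the Chern classes of the manifolds and takes $c(E)$ to $c(E')$. Then it extends, by $\zeta\mapsto\zeta$, to an isomorphism $H^*(\PP(E))\to H^*(\PP(E'))$ preserving the Chern classes of the manifolds.\qed
\end{lemma}

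We denote by $B^\xi$ the Thom spectrum of a virtual complex bundle $\xi$ over $B$, by $\pi^*$ stable cohomotopy, and by $S^0_p$ the $p$-completed sphere spectrum. Classes on $B^\xi$ and $B^\eta$ can be multiplied to give a class on $B^{\xi+\eta}$. The \emph{Euler class} $e(E)\in\pi^0(B^{-E})$ of a vector bundle $E$ is the composite $B^{-E}\to B_+\to S^0$, where the first map is the zero section. We write $P^i$ and $\beta$ for the Steenrod operations; for $p=2$ they stand for $Sq^{2i}$ and $Sq^1$.

\begin{defn}
For a finite spectrum $Z$, let $h^d_p(Z)$ be the dimension of the image of the Hurewicz homomorphism $\pi^d(Z)\to H^d(Z;\F_p)$. For a manifold $M$ put $h^d_p(M)=h^d_p(\Sigma^\infty M_+)$.
\end{defn}

These numbers are additive with respect to wedges. They depend only on the $p$-completion of $Z$, because $\pi^d(Z)\otimes\Z_p=[Z,\Sigma^dS^0_p]$.

Now let $\Gamma$ be a finite abelian $p$-group. We use genuine $\Gamma$-spectra~\cite{LMS} and write $\pi^0_\Gamma(Z)=[Z,S^0]^\Gamma$. Finiteness of equivariant complexes is understood up to equivariant homotopy equivalence. Carlsson's proof of the Segal conjecture gives the next theorem for suspensions of orbits, and the general case follows by induction on cells.

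\begin{theorem}[{\cite{Ca}}]\label{segal}
For a finite $\Gamma$-spectrum $Z$, the natural map $\pi^0_\Gamma(Z)\otimes\Z_p\to[Z_{h\Gamma},S^0_p]$ is an isomorphism.
\end{theorem}

Let $R_\Gamma$ be the Eilenberg--Mac\,Lane ring $\Gamma$-spectrum of the constant Mackey functor $\F_p$ \cite{LMM}. For a pointed $\Gamma$-complex $X$ we have
\[
[X,\Sigma^dR_\Gamma]^\Gamma=\widetilde H^d(X/\Gamma;\F_p),
\]
and $\pi_*^\Gamma(R_\Gamma\wedge X)$ is the homology of the complex of $\Gamma$-invariant reduced cellular chains of $X$ with coefficients in $\F_p$.

\section{Combinatorial constructions}\label{comb}

From now on $\cP$ is a fixed nonempty finite set of primes and $n=2\max\cP+1$.

\begin{lemma}\label{cycle}
There are a finite connected $n$-dimensional simplicial complex $A$ and a cycle $z\in H_n(A;\Z)$ with the following property. For each $p\in\cP$ there is a class $\alpha\in H^{n-2p+1}(A;\F_p)$ such that $\langle P^1\beta\alpha,z\rangle\ne0$.
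\end{lemma}

\begin{proof}
Consider the product of two copies of the lens space $S^{2p+1}/(\Z/p)$. Let $x_1,x_2$ be the generators of its first cohomology group mod $p$, and put $y_i=\beta x_i$. Then
\[
\beta P^1\beta(x_1x_2)=\beta(y_1^px_2-x_1y_2^p)=y_1^py_2-y_1y_2^p\ne0.
\]
Choose a mod $p$ homology class on which this class is nonzero, and let $z_p$ be its integral Bockstein. Then $z_p$ has dimension $2p+1$ and $\langle P^1\beta(x_1x_2),z_p\rangle\ne0$. Suspend $n-2p-1$ times, take the wedge over $p\in\cP$, and let $z$ be the sum of the suspended classes $z_p$. Finally, triangulate the wedge and lift $z$ to the $n$-skeleton.
\end{proof}

After barycentric subdivision, the vertices of $A$ are coloured by the set $I=\{0,\dots,n\}$, and the vertices of each face have different colours. For $S\subseteq I$ let $A_S$ be the set of faces whose set of colours is exactly $S$. In particular, $A_\varnothing$ consists of the empty face. For $S\subseteq S'$ there is a map $A_{S'}\to A_S$, $x\mapsto x_S$, which keeps the vertices with colours in $S$. Orient the faces by increasing colours and write $z=\sum_{x\in A_I}z_xx$. The equation $\partial z=0$ means that
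\begin{equation}\label{closed}
\sum_{x\in A_I,\ x_S=y}z_x=0\qquad\text{for all $S\subsetneq I$ and $y\in A_S$.}
\end{equation}

\begin{construction}
Identify $[m]$ with the set of all faces of $A$ of dimension less than $n$, the empty face included. For $S\subsetneq I$ let $V_S\subseteq[m]$ be the set of faces whose colours all lie in $S$, and let $T_S\subseteq T$ be the coordinate subtorus corresponding to $V_S$. Put
\[
\sk=\{J\subseteq[m]\mid J\subseteq V_S\text{ for some }S\subsetneq I\}.
\]
For each face $y$ of $A$ define a character of $T$ by $\chi_y(g)=\prod_{v\in[m],\,v\subseteq y}g_v$. If $x\in A_{S'}$ and $S\subseteq S'$, $S\neq I$, then $\chi_x$ and $\chi_{x_S}$ agree on $T_S$. Consider the representations
\[
E=\bigoplus_{z_x>0}\chi_x^{\oplus z_x},\qquad E'=\bigoplus_{z_x<0}\chi_x^{\oplus(-z_x)}.
\]
By~\eqref{closed} with $S=\varnothing$, they have the same dimension, which we denote by $r$.
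\end{construction}

\begin{lemma}\label{compactify}
There are a toric manifold $N$, containing $U(\sk)$ as an invariant open subset, and sums of $T$-equivariant line bundles $\cE$, $\cE'$ over $N$ with the following properties. They restrict to $U(\sk)\times E$ and $U(\sk)\times E'$, and their Chern classes in $H^*_T(N)$ are equal.
\end{lemma}

\begin{proof}
Start from the fan of $(\C P^1)^m$, with rays $\pm e_v$. For each minimal non-face $J$ of $\sk$ in turn, make the star subdivision at the cone spanned by $\{e_v\mid v\in J\}$. This removes only the cones containing that cone, so the cones of the other minimal non-faces survive. Each step is a blow-up along a smooth invariant centre, so the result is a toric manifold $N$. A set $\{e_v\mid v\in J\}$ spans a cone of its fan if and only if $J\in\sk$. In particular, $U(\sk)\subset N$.

Let $D_v$ be the divisor corresponding to $e_v$. Linearize $\mathcal O(D_v)$ so that its canonical section is invariant. Over $U(\sk)$ this is the product bundle with character $g\mapsto g_v$. Put $\mathcal L_x=\bigotimes_{v\subsetneq x}\mathcal O(D_v)$ for $x\in A_I$, and define $\cE$, $\cE'$ by the formulae for $E$, $E'$ with $\mathcal L_x$ in place of $\chi_x$.

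Consider a fixed point of $N$. The vertices $v$ such that $D_v$ contains this point form a simplex of $\sk$, so they lie in some $V_S$. For all other $v$ the weight of $\mathcal O(D_v)$ at the point is trivial. Hence the weight of $\mathcal L_x$ depends only on $x_S$. By~\eqref{closed}, the fibres of $\cE$ and $\cE'$ at the point are isomorphic representations. Since $H^*_T(N)$ embeds in $H_T^*(N^T)$, the Chern classes are equal.
\end{proof}

\begin{construction}\label{manifolds}
For $1\leqslant k\leqslant\infty$ put $B_k=(S^{2k+1})^m\times_TN$. We keep the notation $\cE$, $\cE'$ for the induced bundles over $B_k$, and set
\[
M_k=\bigl(\PP(\cE)\times_{B_k}\PP(\cE')\bigr)\times\C P^k,\qquad
M'_k=\bigl(\PP(\cE')\times_{B_k}\PP(\cE')\bigr)\times\C P^k.
\]
For finite $k$ these are toric manifolds. Lemmas~\ref{compactify} and~\ref{extend} give an isomorphism $H^*(M_k)\cong H^*(M'_k)$ preserving Chern classes.

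On either space, let $\lambda_1,\lambda_2$ be the tautological line bundles of the two projectivizations. Let $H$ be the line bundle over $\C P^k$ associated with the standard character of $S^1$. Put
\[
L=\lambda_1^*\otimes\lambda_2,\qquad W=\lambda_1^*\otimes\cE'-L,\qquad \xi=H-L\otimes H-W.
\]
The virtual bundle $W$ has rank $r-1$. On $M_k$ and on $M'_k$, the virtual bundle $\xi$ is the same integral combination of line bundles whose first Chern classes correspond under the isomorphism. We write $\zeta_i=c_1(\lambda_i^*)$, $t=c_1(H)$ and $a=c_1(L)=\zeta_1-\zeta_2$.
\end{construction}

\section{Chern classes over the orbit space}\label{orbit}

In this section and the next one we fix $p\in\cP$.

For $S\subseteq I$ let $Y_S=(S^2)^{A_S}$ be the space of maps from $A_S$ to $S^2$. The maps $A_{S'}\to A_S$ induce maps $Y_S\to Y_{S'}$, so we obtain a cubical diagram and a map
\[
\kappa\colon Y=\hocolim_{S\subsetneq I}Y_S\longrightarrow Y_I.
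\]
For $x\in A_I$ let $\sigma_x\in H^2(Y_I;\Z)$ be the first Chern class of the Hopf bundle $S^3\times_{S^1}\C$ over the $x$-th factor. Since $\sigma_x^2=0$, the component $\gamma$ of degree $2p$ of $\prod_x(1+\sigma_x)^{z_x}=\prod_x(1+z_x\sigma_x)$ satisfies
\begin{equation}\label{divided}
p!\,\gamma=\Bigl(\sum_xz_x\sigma_x\Bigr)^p.
\end{equation}

\begin{lemma}\label{chern}
The class $\kappa^*\gamma$ is nonzero in $H^{2p}(Y;\F_p)$.
\end{lemma}

\begin{proof}
Let $Q$ be the cofibre of $\kappa$, that is, the total cofibre of the cube. For any coefficients there is a spectral sequence
\[
E_1^{s,q}=\bigoplus_{|I\setminus S|=s}\widetilde H^q(Y_S)\ \Longrightarrow\ \widetilde H^{s+q}(Q).
\]
Its nonzero rows are $q=2,4,\dots$. Let $F^s$ be the corresponding decreasing filtration of $H^{2p}(Q)$. Thus $F^1$ is the kernel of the restriction to $Y_I$, and the last term $F^{2p-2}$ comes from the row $q=2$. Let $\ell$ be a primitive root modulo $p$. A pointed self-map of $S^2$ of degree $\ell$ induces an endomorphism $\psi$ of $H^*(Q)$ and of the spectral sequence. It acts on the row $q=2i$ as multiplication by $\ell^i$.

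Let $D$ be the total cofibre of the cube of spectra $(\Sigma^\infty S^2)^{A_S}$. The natural maps $\Sigma^\infty Y_S\to(\Sigma^\infty S^2)^{A_S}$ induce a map $\varphi\colon\Sigma^\infty Q\to D$. The spectral sequence for $D$ has only the row $q=2$, and $\varphi$ is an isomorphism on this row of $E_1$. Therefore the image of $\varphi^*$ in degree $2p$ is $F^{2p-2}$, and $\psi$ acts on it by $\ell$.

With coefficients in $\F_p$, the map $\varphi^*$ is injective in degree $2p$. Indeed, a higher differential with target $E^{2p-2,2}$ has source $E^{2p-1-2i,\,2i}$ with $2\leqslant i\leqslant p-1$. It commutes with $\psi$, and $\ell^i\not\equiv\ell\pmod p$, so it is zero.

Next we identify $D$. The homotopy colimit of the sets $A_S$, $S\ne\varnothing$, is the order complex of the poset of nonempty faces of $A$. Hence the cube $\Sigma^\infty(A_S)_+$ has total cofibre $\Sigma\Sigma^\infty A$ and total fibre $\Sigma^{-n}\Sigma^\infty A$. So $D$ is the $(n+2)$-fold suspension of the Spanier--Whitehead dual of $A$, and $H^j(D)=\widetilde H_{n+2-j}(A)$. We regard $z$ as an element of $H^2(D;\Z)$. The class $b=\varphi^*z$ restricts to $\sum z_x\sigma_x$ on $Y_I$. Under duality a Steenrod operation is adjoint to its conjugate, and the conjugate of $\beta P^1$ is $\pm P^1\beta$. By Lemma~\ref{cycle},
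\begin{equation}\label{steenrod}
\beta P^1z\ne0\quad\text{in }H^{2p+1}(D;\F_p).
\end{equation}

Suppose that $\kappa^*\gamma=0$ mod $p$. Then $\gamma$ mod $p$ is the restriction of a class $\widetilde\gamma\in H^{2p}(Q;\Z/p)$. Let $\iota\colon\Z/p\to\Z/p^2$ be multiplication by $p$, and put
\[
w=b^p-(p-1)!\,\iota_*\widetilde\gamma\in H^{2p}(Q;\Z/p^2).
\]
By~\eqref{divided}, $w\in F^1$. The operator $\Psi=\prod_{i=2}^{p-1}(\psi-\ell^i)$ maps $F^1$ to $F^{2p-2}$ (for $p=2$ it is the identity). Hence $\Psi w=\varphi^*v$ for some $v\in H^{2p}(D;\Z/p^2)$. The reduction of $w$ mod $p$ is $b^p=P^1b=\varphi^*(P^1z)$, because $b$ has degree~$2$. On this class $\Psi$ acts by the unit $\prod_{i=2}^{p-1}(\ell-\ell^i)$. Since $\varphi^*$ is injective, $P^1z$ is a unit multiple of the reduction of $v$. Therefore $\beta P^1z=0$, which contradicts~\eqref{steenrod}.
\end{proof}

\begin{construction}
For $S\subsetneq I$ let $T_S$ act on $(S^3)^{A_S}$, through the character $\chi_y$ on the $y$-th factor. The maps $A_{S'}\to A_S$ make the spaces $X_S=T\times_{T_S}(S^3)^{A_S}$ into a diagram of compact $T$-manifolds. Put
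\[
X=\hocolim_{S\subsetneq I}X_S.
\]
This is a finite connected $T$-complex. It is glued from the products $\Delta^q\times X_{S_0}$ over all chains $S_0\subsetneq\dots\subsetneq S_q\subsetneq I$.

Let $\ve_S\in\C^m$ be the vector with coordinates $0$ on $V_S$ and $1$ elsewhere. The formula
\[
\bigl((\nu_0,\dots,\nu_q),[g,s]\bigr)\longmapsto g\cdot(\nu_0\ve_{S_0}+\dots+\nu_q\ve_{S_q})
\]
defines an equivariant map $X\to U(\sk)$. Indeed, the sum in brackets is fixed by $T_{S_0}$, and the set of its zero coordinates is one of the sets $V_{S_i}$. The bundles $\cE$ and $\cE'$ pull back to $X\times E$ and $X\times E'$.
\end{construction}

\begin{prop}\label{differ}
There is a finite $p$-subgroup $G\subset T$ such that the $G$-bundles $X\times E$ and $X\times E'$ are pulled back from bundles $\bar E$ and $\bar E'$ over $X/G$, and $c(\bar E)\ne c(\bar E')$ in $H^*(X/G;\F_p)$.
\end{prop}

\begin{proof}
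The homomorphism $(\chi_y)_{y\in A_S}\colon T_S\to(S^1)^{A_S}$ is onto, as it is the identity on the coordinate subtorus $(S^1)^{A_S}\subseteq T_S$. Hence $X_S/T=Y_S$ and $X/T=Y$. For $x\in A_I$, the maps $[g,s]\mapsto\chi_x(g)s_{x_S}$ define a map $X\to S^3$ that is equivariant with respect to $\chi_x$. It covers the $x$-th coordinate of $\kappa$. So $X\times\chi_x$ is pulled back from a line bundle over $Y$ with first Chern class $\kappa^*\sigma_x$. Thus $X\times E$ and $X\times E'$ come from bundles over $Y$, and the ratio of their total Chern classes is $\kappa^*\prod_x(1+\sigma_x)^{z_x}$. By Lemma~\ref{chern}, this ratio is not $1$ mod $p$.

Let $G_j\subset T$ be the subgroup of elements of order dividing $p^j$. We claim that
\[
H^*(X/T;\F_p)\longrightarrow\varprojlim_jH^*(X/G_j;\F_p)
\]
is an isomorphism for every finite $T$-complex $X$. The groups involved are finite, so the limit is exact and it is enough to consider an orbit. In that case the spaces $X/G_j$ are tori, and for large $j$ the map $X/G_j\to X/G_{j+1}$ is the quotient by the subgroup of elements of order dividing $p$. It is zero on reduced cohomology mod $p$, which proves the claim. Now take $G=G_j$ for large $j$.
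\end{proof}

\section{Hurewicz homomorphism for Thom spectra}\label{hurewicz}

We compare the numbers $h_p^0$ for the Thom spectra of $\xi$ over $M_k$ and $M_k'$. The Thom isomorphism identifies $H^0$ of these spectra with $H^{2r-2}$ of the base.

\begin{lemma}\label{diagonal}
For every finite $k$ we have $h^0_p\bigl((M'_k)^\xi\bigr)>0$.
\end{lemma}

\begin{proof}
On $M'_k$ the virtual bundle $W$ is the vector bundle $\mathrm{Hom}(\lambda_1,\cE'/\lambda_2)$. Its section $\lambda_1\to\cE'\to\cE'/\lambda_2$ vanishes transversally along the diagonal $\Delta=\{\lambda_1=\lambda_2\}$. The bundle $L$ is trivial on $\Delta$, so $\xi+W=H-L\otimes H$ is zero on $\Delta$. The Pontryagin--Thom construction gives a stable map
\[
(M'_k)^\xi\longrightarrow\Delta^{\xi+W}\simeq\Delta_+\longrightarrow S^0.
\]
Its Hurewicz image is the class dual to $\Delta$. This class is nonzero mod $p$, since $\Delta$ meets a fibre of the first projectivization transversally in one point.
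\end{proof}

We shall use the following observation twice. Let $F$ be a bundle of rank $r$ over a connected space $B$, let $\zeta_2\in H^2(B;\F_p)$, and denote by $\zeta_1$ the generator in~\eqref{proj}. Suppose that $y\in H^{2r-2}(\PP(F);\F_p)$ satisfies $y(\zeta_1-\zeta_2)=0$. Write $y$ as a polynomial $\ve\zeta_1^{r-1}+\cdots$ over $H^*(B;\F_p)$, so that $\ve\in\F_p$ describes the restriction of $y$ to a fibre. Then
\begin{equation}\label{root}
y\cdot(\zeta_1-\zeta_2)=\ve\, c_F(\zeta_1)\quad\text{as polynomials in $\zeta_1$.}
\end{equation}
If $\ve=0$, this gives $y=0$. If $\ve\ne0$, it gives $c_F(\zeta_2)=0$.

\begin{lemma}\label{isolate}
Let $y\in H^{2r-2}(M_\infty;\F_p)$ be the Hurewicz image of a map $M_\infty^\xi\to S^0_p$. If $y\ne0$, then $y$ has nonzero restriction to a fibre $\C P^{r-1}$ of $\PP(\cE)$.
\end{lemma}

\begin{proof}
Write $H^*(M_\infty;\F_p)=\Lambda[t]$, where $\Lambda=H^*(\PP(\cE)\times_{B_\infty}\PP(\cE');\F_p)$. Let $P=\sum P^i$. If a line bundle has first Chern class $c$, then $P$ multiplies both $c$ and the Thom class by $1+c^{p-1}$. The product of $y$ with the Thom class of $\xi$ is fixed by $P$. Hence
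\[
P(y)\,\frac{1+t^{p-1}}{1+(t+a)^{p-1}}=y\,(1+\omega_1+\omega_2+\cdots),
\]
where the classes $\omega_i\in\Lambda$ of degree $2i(p-1)$ come from $W$.

Extend the operations to homogeneous Laurent series in $t^{-1}$ over $\Lambda$, using the Cartan formula and the rule $P^it^j=\binom jit^{j+i(p-1)}$. Then the series
\[
g=\frac{yt}{t+a}=\sum_{j\leqslant r-1}g_jt^j,\qquad g_j\in\Lambda,
\]
satisfies $P^ig=\omega_ig$ for all $i$. We claim that $g=g_0$. If not, let $j$ be the largest nonzero integer with $g_j\ne0$. Choose $i$ such that $\binom ji\not\equiv0\pmod p$ and $j+i(p-1)>\max(j,0)$. For $j>0$ take $i=j$. For $j<0$ such an $i$ exists because $(1+x)^j$ is not a polynomial over $\F_p$. The coefficient of $t^{j+i(p-1)}$ equals $\binom jig_j\ne0$ in $P^ig$, and equals zero in $\omega_ig$. This contradiction proves the claim.

Thus $yt=g_0(t+a)$, so $y=g_0\in\Lambda$ and $ya=0$. The lemma now follows from~\eqref{root}.
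\end{proof}

The next lemma shows that, for an equivariant stable map, the relation $ya=0$ holds already over the orbit space.

\begin{lemma}\label{descend}
Let $G$ be a finite abelian $p$-group, and let $C\subset S^1$ be a cyclic $p$-group whose order is greater than the exponent of $G$. Put $\Gamma=G\times C$ and let $\tau$ be the standard character of $C$. Let $Z$ be a finite $G$-complex, with trivial action of $C$. Let $L$ be a line bundle and $W$ a virtual complex bundle of rank $d$, both pulled back from $Z/G$. Then for every $f\in\pi^0_\Gamma(Z^{\tau-L\otimes\tau-W})$ there is a class $u\in H^{2d}(Z/G;\F_p)$ such that
\begin{enumerate}
\item[(a)] $u\cdot c_1(L)=0$ in $H^*(Z/G;\F_p)$;
\item[(b)] the pullback of $u$ to $Z$ is the Hurewicz image of the underlying nonequivariant map of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=R_\Gamma$ and $a=c_1(L)$. Since $W$ comes from $Z/\Gamma=Z/G$, the Thom isomorphism identifies $[Z^{-W},\Sigma^iR]^\Gamma$ with $H^{2d+i}(Z/G;\F_p)$.

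\emph{Step 1: an orientation.} The bundle $L$ is induced from $\m athcal O(1)$ by a $\Gamma$-invariant map $Z\to\C P^q$ with $q\geqslant1$. The Thom spectrum of $\mathcal O(1)\otimes\tau-\tau$ over $\C P^q$ is built from the spheres $S^0,S^2,\dots,S^{2q}$ with trivial action. Hence the unit $S^0\to R$ extends over it. Pulling back, we get a class $\theta\in[Z^{L\otimes\tau-\tau},R]^\Gamma$ which is nonequivariantly the Thom class. We have
\begin{equation}\label{euler}
\theta\cdot e(L\otimes\tau)=e(\tau)+a\cdot s\quad\text{for some } s\in\pi_2^\Gamma(R\wedge S^\tau).
\end{equation}
Indeed, over $\C P^q$ the left-hand side lies in
\[
[\C P^q_+,R\wedge S^\tau]^\Gamma=\bigoplus_iH^i(\C P^q;\F_p)\otimes\pi_i^\Gamma(R\wedge S^\tau).
\]
The terms with $i>2$ vanish, and the term with $i=0$ is found by restricting to a point. Nonequivariantly the left-hand side is $c_1(\mathcal O(1))$, so the underlying class of $s$ is nonzero.

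\emph{Step 2: fixed points.} Let $C'\subseteq C$ be the subgroup of order $p$. Let $\cF$ be the family of subgroups of $\Gamma$ not containing $C'$, or equivalently, meeting $C$ trivially. Consider the cofibre sequence $E\cF_+\to S^0\to\widetilde E\cF$. By \cite[II.9]{LMS}, two maps to $S^0$ become equal in $\widetilde E\cF$ if they induce the same map on geometric $C'$-fixed points.

The geometric fixed points of $f$ give an element of $\pi^0_{\Gamma/C'}(Z^{-W})$. Let $f_0\in\pi^0_\Gamma(Z^{-W})$ be its inflation. The elements $f\cdot e(\tau)$ and $f_0\cdot e(L\otimes\tau)$ of $\pi^0_\Gamma(Z^{-L\otimes\tau-W})$ have the same geometric fixed points, so they become equal in $\widetilde E\cF$. Let $u\in H^{2d}(Z/G;\F_p)$ be the image of $f_0$, and let $u'=\theta\cdot f$, an element of the same group. Multiplying the equality by $\theta$ and using~\eqref{euler}, we obtain
\begin{equation}\label{key}
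(u'-u)\cdot e(\tau)=ua\cdot s\quad\text{in }[Z^{-W},F]^G,\qquad F=(R\wedge S^\tau\wedge\widetilde E\cF)^C.
\end{equation}
Here $F$ is a $G$-spectrum and a module over $R^C=R_G$. We have used that $C$ acts trivially on $Z^{-W}$.

As a $C$-space, $S^\tau\wedge\widetilde E\cF$ is $S^{\infty\tau}$. It has one fixed $0$-cell besides the base point, and one free cell in each positive dimension. Its $2$-skeleton is $S^\tau$. The differentials on invariant chains are multiplication by $|C|$ or $0$, so they vanish mod $p$. Hence $e(\tau)$ and $s$ are nonzero in the homotopy groups of the underlying spectrum of $F$.

\emph{Step 3: separating $s$ from $e(\tau)$.} The inflation of $R_G$ maps to $R$, and this map is an equivalence on restriction to each subgroup in $\cF$, because such a subgroup embeds in $G$. The group $C$ acts freely on $E\cF$. So the Adams isomorphism \cite[II.7]{LMS} gives an equivalence of $R_G$-modules
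\[
(R\wedge E\cF_+)^C\simeq R_G\wedge(E\cF/C)_+.
\]
Each subgroup in $\cF$ has exponent less than $|C|$. It therefore lies in the kernel $\Gamma_0$ of the projection $\Gamma\to C\to\Z/p$. Hence $E\cF/\Gamma_0\to E\cF/\Gamma$ is a regular $p$-fold covering. Its class $w\in H^1(E\cF/\Gamma;\F_p)$ is a $G$-map $(E\cF/C)_+\to\Sigma R_G$, whose underlying class generates $H^1(BC;\F_p)$. Consider the map of $R_G$-modules
\[
\rho\colon F\simeq(R\wedge\widetilde E\cF)^C\longrightarrow\Sigma(R\wedge E\cF_+)^C\simeq\Sigma R_G\wedge(E\cF/C)_+\xrightarrow{\ w\ }\Sigma^2R_G.
\]
On $\pi_2$ of the underlying spectra the first arrow is injective, since $\pi_2(R^C)=0$. The second arrow is the isomorphism $w\colon H_1(BC;\F_p)\to\F_p$. Hence $\rho(s)$ is a nonzero element of $\pi_0^G(R_G)=\F_p$. On the other hand, $\rho(e(\tau))\in\pi_{-2}^G(R_G)=0$.

Applying $\rho$ to~\eqref{key} gives $ua=0$, which is (a). Then $(u'-u)\cdot e(\tau)=0$. The underlying spectrum of $F$ is an $H\F_p$-module, in which the nonzero class $e(\tau)$ generates a summand. Hence $u$ and $u'$ have the same pullback to $Z$. This is (b).
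\end{proof}

\begin{theorem}\label{vanish}
For all sufficiently large finite $k$ we have $h^0_p(M_k^\xi)=0$.
\end{theorem}

\begin{proof}
Let $\Omega_k\subset[M_k^\xi,S^0_p]$ be the set of classes with nonzero Hurewicz image mod $p$. It is a closed subset of a finitely generated $\Z_p$-module, so it is compact. For $k\geqslant r$ the inclusion $M_k\subset M_\infty$ induces an isomorphism on $H^{2r-2}$, so restriction maps $\Omega_{k+1}$ to $\Omega_k$. Suppose that the theorem is false. Then all these sets are nonempty, and so is their inverse limit. This gives a map $M_\infty^\xi\to S^0_p$ with nonzero Hurewicz image $y$. By Lemma~\ref{isolate}, $y$ is nonzero on a fibre of $\PP(\cE)$.

Take $G$ from Proposition~\ref{differ}, and take $C$ and $\Gamma$ as in Lemma~\ref{descend}. Put $Z=X\times\PP(E)\times\PP(E')$, so that
\[
Z/G=\PP(\bar E)\times_{X/G}\PP(\bar E').
\]
Define $L$ and $W$ over $Z/G$ by the formulae of Construction~\ref{manifolds}. The map $X\to U(\sk)\subset N$ and the inclusion $\Gamma\subset T\times S^1$ induce a map $Z_{h\Gamma}\to M_\infty$, under which $H$ pulls back to the bundle associated with $\tau$. We obtain a map
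\[
(Z^{\tau-L\otimes\tau-W})_{h\Gamma}\longrightarrow M_\infty^\xi\longrightarrow S_p^0.
\]
By Theorem~\ref{segal}, it is congruent modulo $p$ to an element $f\in\pi^0_\Gamma(Z^{\tau-L\otimes\tau-W})$. The underlying Hurewicz image of $f$ is the pullback of $y$, which is nonzero on $\PP(E)$.

Lemma~\ref{descend} gives a class $u\in H^{2r-2}(Z/G;\F_p)$ which is nonzero on a fibre of $\PP(\bar E)$ and satisfies $u(\zeta_1-\zeta_2)=0$. By~\eqref{root} we have $c_{\bar E}(\zeta_2)=0$ in $H^*(\PP(\bar E');\F_p)$. Both $c_{\bar E}$ and $c_{\bar E'}$ are monic of degree $r$, so they are equal mod $p$ by~\eqref{proj}. This contradicts Proposition~\ref{differ}.
\end{proof}

\section{An unrealizable relation}\label{relation}

This section is not needed for the main theorem. It describes the difference between $\PP(\cE)$ and $\PP(\cE')$ in terms of higher Whitehead products.

Classes $b_1,\dots,b_r\in H^2(M;\Z)$ define a map $M\to(\C P^\infty)^r$. Call a relation $b_1\cdots b_r=0$ \emph{realizable} if this map lifts, up to homotopy, to the fat wedge $(\C P^\infty)^{\partial\Delta^{r-1}}$. The homotopy fibre of the inclusion of the fat wedge is $\mathcal Z_{\partial\Delta^{r-1}}=S^{2r-1}$, and the fibre inclusion is the higher Whitehead product $[\mu_1,\dots,\mu_r]$ of the canonical two-dimensional classes (see~\cite[\S2]{Ab}). So the obstructions to realizability are composites of this product with elements of $\pi_*(S^{2r-1})$. A lift amounts to a nowhere zero section of the sum of the line bundles with Chern classes $b_i$.

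Let $b_1,\dots,b_r$ be the first Chern classes of the line summands of $\lambda^*\otimes\cE$, on either of the toric manifolds $\PP(\cE)$ and $\PP(\cE')$ over $B_k$. Their product is zero by~\eqref{proj} and Lemma~\ref{compactify}.

\begin{prop}
The relation $b_1\cdots b_r=0$ is realizable on $\PP(\cE)$. For large $k$ it is not realizable on $\PP(\cE')$, and the Euler class $e(\lambda^*\otimes\cE)$ on $\PP(\cE')$ remains nonzero after completion at any $p\in\cP$.
\end{prop}

\begin{proof}
On $\PP(\cE)$ the inclusion $\lambda\subset\cE$ is the required section. Suppose that the completed Euler class on $\PP(\cE')$ vanishes for infinitely many $k$. Then it vanishes for $k=\infty$, since $\varprojlim^1$ of compact groups is zero. Pull it back to $(X\times\PP(E'))_{hG}$. By Theorem~\ref{segal}, the $G$-equivariant Euler class of $\lambda^*\otimes E$ is zero after tensoring with $\Z_p$. So its image in $R_G$-cohomology, which is $c_{\bar E}(\zeta)\in H^{2r}(\PP(\bar E');\F_p)$, is zero. As above, this contradicts Proposition~\ref{differ}. Finally, a bundle with nonzero Euler class has no nowhere zero section.
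\end{proof}

\section{Examples of non-rigidity}\label{examples}

It remains to pass from Thom spectra to manifolds. The following theorem answers \cite[Problem~1.1]{HK} in the negative for every prime.

\begin{theorem}\label{main}
Let $\cP$ be a finite set of primes. In every sufficiently large complex dimension there are smooth projective toric varieties $M$ and $M'$ such that
\begin{enumerate}
\item[(a)] there is a graded ring isomorphism $H^*(M;\Z)\cong H^*(M';\Z)$ preserving Chern classes;
\item[(b)] for each $p\in\cP$ there is $d$ with $h^d_p(M)\ne h^d_p(M')$.
\end{enumerate}
In particular, $\Sigma^\infty M$ and $\Sigma^\infty M'$ are not equivalent after localization, or completion, at any $p\in\cP$.
\end{theorem}

\begin{proof}
We may assume that $\cP$ is nonempty. By Lemma~\ref{diagonal} and Theorem~\ref{vanish}, we can fix $k$ such that $h^0_p(M_k^\xi)\ne h^0_p((M'_k)^\xi)$ for all $p\in\cP$. Write $\xi=\sum_{i=1}^q\nu_iL_i$ with $\nu_i\in\Z$, where $L_i$ denotes corresponding line bundles over $M_k$ and $M_k'$. For $\mu\in\Z^q$ put $\mu L=\sum\mu_iL_i$ and
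\[
\delta^d_p(\mu)=h^d_p\bigl(M_k^{\mu L}\bigr)-h^d_p\bigl((M'_k)^{\mu L}\bigr).
\]
The group of stable fibre homotopy types of sphere bundles over a finite connected complex is finite~\cite{At}. Hence we can add a large common integer to all the $\nu_i$ in such a way that both Thom spectra change only by the same suspension. So there are $\nu\in\Z_{\geqslant0}^q$ and $d$ such that $\delta^d_p(\nu)\ne0$ for all $p\in\cP$.

For $l\in\Z_{\geqslant0}^q$ let $M(l)$ be the fibre product over $M_k$ of $l_i$ copies of $\PP(\C\oplus L_i)$, for $i=1,\dots,q$. Define $M'(l)$ in the same way. These are toric manifolds, and they satisfy (a) by Lemma~\ref{extend}.

The bundle $\PP(\C\oplus L_i)$ is the fibrewise one-point compactification $S^{L_i}$. Its section at infinity gives a fibrewise stable splitting $S^{L_i}_+\simeq S^0\vee S^{L_i}$. Taking the fibrewise smash product and collapsing the base, we obtain
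\[
\Sigma^\infty M(l)_+\simeq\bigvee_{0\leqslant\mu\leqslant l}\bigl(M_k^{\mu L}\bigr)^{\vee\binom{l_1}{\mu_1}\cdots\binom{l_q}{\mu_q}},
\]
and likewise for $M'(l)$. Therefore
\[
h^d_p(M(l))-h^d_p(M'(l))=\sum_{\mu\in\Z^q_{\geqslant0}}\delta_p^d(\mu)\binom{l_1}{\mu_1}\cdots\binom{l_q}{\mu_q}.
\]
We have $\delta^d_p(\mu)=0$ when $2\sum\mu_i>d$, so the right-hand side is a polynomial in $l$. It is not the zero polynomial, because the products of binomial coefficients are linearly independent and $\delta^d_p(\nu)\ne0$. Choose $l$ at which none of these finitely many polynomials vanishes. Then $M=M(l)$ and $M'=M'(l)$ satisfy (b).

Finally, $h^d_p(M\times\C P^1)=h^d_p(M)+h^{d-2}_p(M)$. Looking at the least degree in which the numbers differ, we see that (a) and (b) persist when both manifolds are multiplied by $\C P^1$. This gives all larger dimensions.
\end{proof}

\begin{theorem}\label{many}
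Let $M$ and $M'$ be as in Theorem~\ref{main}, and let $q\geqslant1$. The $q+1$ toric manifolds $M^i\times(M')^{q-i}$, $0\leqslant i\leqslant q$, have isomorphic integral cohomology rings. No two of them are stably homotopy equivalent at any $p\in\cP$.
\end{theorem}

\begin{proof}
The first statement follows from the K\"unneth formula. Fix $p\in\cP$. In the homotopy category of $p$-completed finite spectra, idempotents split and endomorphism rings are finitely generated $\Z_p$-modules. So the Krull--Schmidt theorem holds, and the Grothendieck ring with respect to wedge and smash product is the free abelian group on the indecomposable spectra. Let $F^d$ be the span of those with no homology below degree $d$. Then $F^dF^e\subseteq F^{d+e}$, and $F^d/F^{d+1}$ is torsion free.

The classes of $M_+$ and $M'_+$ have the form $1+x$ and $1+x'$, with $x,x'\in F^2$ and $x\ne x'$. Choose $d$ with $x-x'\in F^d\setminus F^{d+1}$. For $i\ne j$ we have
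\[
(1+x)^i(1+x')^{q-i}-(1+x)^j(1+x')^{q-j}\equiv(i-j)(x-x')\not\equiv0\pmod{F^{d+1}}.\qedhere
\]
\end{proof}

\end{document}
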